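# Weak weight decay and the pairing of hidden units in multilayer neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium of the soft committee machine with unnormalized student vectors and weak weight decay $\tilde\lambda$, at finite temperature and without an ansatz for the order parameters. For every number $K$ of hidden units we prove a first order transition between short and long student vectors. For $K\ge3$ the site-symmetric phase diagram is not the equilibrium one. In large networks the long vectors have antiparallel partners, and their nonlinear outputs cancel. To leading order, this paired phase lasts until the rescaled number of examples reaches $\frac{3\pi}{\pi-3}\ln(1/\tilde\lambda)$, more than 18 times the site-symmetric value. The proof rests on an asymptotically sharp lower bound for the error of networks with saturated units.

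---

The equilibrium theory of learning describes a trained network by a few order parameters and predicts abrupt changes of its performance [1, 2]. For soft committee machines with normalized weights it yields a specialization transition [3, 4]. Ahr, Biehl and Schlösser [5] replaced the normalization by weight decay and found an additional first order transition between long and short student vectors. Their calculation uses the high-temperature limit and assumes *site symmetry*, that is, equivalence of all hidden units. Later studies cover other activation functions [6, 7] and, by the replica method, finite temperatures [8, 9]. The closest is that of Pérez Ortiz et al. [9], which includes weight decay. All of them retain site symmetry. Rigorous free energies are known for Bayes-optimal learning [10], where the prior matches the teacher. A weak decay is a strongly mismatched prior.

In this letter we remove both assumptions of [5] in the regime of weak decay. The transition survives, but its location and the nature of the long phase change. The mechanism is a cancellation between hidden units. Such cancellations are familiar as degeneracies of overparametrized networks [11]; here entropy selects them in a network of matching size. The symmetry breaking differs from the condensation of a few units with large readouts found in [12], since our readouts are fixed and almost all units take part.

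The student has $K$ weight vectors $J_i\in\mathbb R^N$ and output

$$\sigma(\xi)=\frac1{\sqrt K}\sum_{i=1}^K g\!\left(\frac{J_i\cdot\xi}{\sqrt N}\right),\qquad g(x)=\operatorname{erf}(x/\sqrt2).\tag{1}$$

The teacher output $\tau$ has the same form, with orthogonal vectors $B_k$ of length $\sqrt N$. Inputs are independent standard Gaussian vectors. The training error $\epsilon_t$ is the mean of $\frac12(\sigma-\tau)^2$ over $P$ examples, and the generalization error $\epsilon_g$ is its expectation. We use the overlaps $Q_{ij}=J_i\cdot J_j/N$ and $R_{ik}=J_i\cdot B_k/N$, and the rescaled vectors

$$v_i=\frac{J_i}{\sqrt{N(1+Q_{ii})}},\qquad q_i=|v_i|^2=\frac{Q_{ii}}{1+Q_{ii}},\qquad b_k=\frac{B_k}{\sqrt{2N}}.$$

In these variables the known expression for the error [13] is

$$\pi K\epsilon_g=\sum_{i,j}\arcsin(v_i\cdot v_j)-2\sum_{i,k}\arcsin(v_i\cdot b_k)+\frac{\pi K}6.\tag{2}$$

It extends continuously to *saturated* units, $q_i=1$, which compute a sign function.

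Weights are distributed with density $Z^{-1}e^{-\beta H}$, where $H=P\epsilon_t+\lambda N\operatorname{tr}Q$. We put

$$\tilde\alpha=\frac{\beta P}{NK},\qquad\tilde\lambda=\beta\lambda,\qquad L=\ln(1/\tilde\lambda),\qquad a=\frac{\tilde\alpha}L,$$

and always take $N\to\infty$ first. The value $\beta=0$ stands for the high-temperature limit, in which $\epsilon_t$ is replaced by $\epsilon_g$. There the free energy per hidden unit is the minimum $f_{\min}$ of

$$f=\tilde\alpha\epsilon_g+\frac{\tilde\lambda}K\operatorname{tr}Q-\frac1{2K}\ln\det(Q-RR^{T})\tag{3}$$

over all overlap matrices [5]. Hadamard's inequality gives

$$f\ge\tilde\alpha\epsilon_g+\frac1K\sum_i\Big(\tilde\lambda Q_{ii}-\tfrac12\ln Q_{ii}\Big),\tag{4}$$

and each term of the sum exceeds $-L/2$. The same function controls finite temperatures.

**Lemma 1.** *Let $\eta=C_0\sqrt{\beta K\tilde\alpha}$, with $C_0$ a suitable absolute constant. Call a state* typical *if $f\le f_{\min}+2\eta+1$. For large $N$, with probability at least $1-e^{-N}$ over the examples, the other states have Gibbs weight at most $e^{-N/2}$. This holds simultaneously for all $\tilde\lambda$ in a given compact subinterval of $(0,\infty)$.*

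*Proof.* A $\pm1$-valued class of VC dimension $d$ has Rademacher average at most $C\sqrt{d/P}$, and so does its convex hull [14]. The function $g(x)$ is the mean of $\operatorname{sgn}(x+z)$ over a standard Gaussian $z$. A hidden unit therefore lies in such a hull with $d=N+1$, and the Rademacher average of $\sigma$ is at most $C\sqrt{KN/P}$. The loss lies in $[0,2K]$ and is $2\sqrt K$-Lipschitz in $\sigma$. Symmetrization, contraction and the bounded differences inequality [14] give, with the stated probability,

$$\sup_J|\epsilon_t-\epsilon_g|\le C_0K\sqrt{N/P}=\eta/\tilde\alpha .$$

The Gibbs weight of any set thus exceeds its high-temperature weight by at most a factor $e^{2NK\eta}$.

The Wishart volume element shows that the high-temperature density of $(Q,R)$ is proportional to $e^{-NKf}\det(Q-RR^T)^{-(2K+1)/2}$. This expression is already integrable for $N=2K+1$, where the determinant cancels. Laplace's method therefore bounds the high-temperature weight of the atypical states by $e^{-NK(2\eta+1)+o(N)}$, uniformly on compact intervals of $\tilde\lambda$. ∎

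It remains to describe the typical states. As in [5], we proceed from a single unit to arbitrary $K$ and then to large networks.

For $K=1$, a vector with $Q\approx1/\tilde\lambda$ gains an entropy $L/2$. It is almost saturated, so by (2) its error is about $1/6$ at best. A vector near the teacher has free energy $O(\ln\tilde\alpha)$. The two balance at $\tilde\alpha\simeq3L$. An intermediate length $Q=e^{yL}$, $0<y<1$, incurs the same error but gains only $yL/2$, which is why the length jumps.

For general $K$, let $E_m$ be the minimum of $K\epsilon_g$ over all $v_i$ in the closed unit ball with at least $m$ saturated units. Thus $E_0=0$. Define

$$\mu_K=\min_{1\le m\le K}E_m/m .$$

We have $\mu_1=1/6$, and $\mu_K>0$ by Theorem 2 below.

**Theorem 1.** *Fix $K$ and $\beta\ge0$.*

*(a) Let $L\to\infty$ with $\tilde\alpha/L\to a\in(0,\infty)$. Then*

$$Kf_{\min}/L\to\min_{0\le m\le K}\,(aE_m-m/2).$$

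*Every sequence of typical states has a subsequence along which $\ln Q_{ii}/L$ tends to $1$ for $m$ units and to $0$ for the others. Here $m$ attains the minimum, and $K\epsilon_g\to E_m$.*

*(b) Fix $0<\delta<1/2$, let $\tilde\alpha$ be large enough, and put $L_c=2\mu_K\tilde\alpha$. For large $N$, with probability at least $1-e^{-N}$, the window $|L-L_c|\le\delta L_c$ contains a value $\tilde\lambda_c$ with the following property. Throughout the window, up to Gibbs weight $e^{-N/2}+e^{-N|\tilde\lambda-\tilde\lambda_c|}$,*

$$\operatorname{tr}Q\le e^{L_c/4}\ \text{ if }\tilde\lambda>\tilde\lambda_c,\qquad \operatorname{tr}Q\ge e^{L_c/3}\ \text{ if }\tilde\lambda<\tilde\lambda_c .$$

The thermal average of $\operatorname{tr}Q$ is $-N^{-1}\partial\ln Z/\partial\tilde\lambda$. Part (b) is therefore a first order transition at $\tilde\alpha_c\simeq L/(2\mu_K)$, at every positive temperature.

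*Proof.* (a) Start from a minimizer for $E_m$. Replace each direction $\hat v_i$ by $\sqrt{1-\varepsilon}\,\hat v_i+\sqrt\varepsilon\,w_i$, where the $w_i$ are new orthonormal directions. Then $\det(Q-RR^T)\ge\varepsilon^K\prod_iQ_{ii}$. Choose $Q_{ii}=1/\tilde\lambda$ for $m$ saturated units. For the others choose fixed positive lengths that reproduce $q_i$ within $\varepsilon$. Letting $L\to\infty$ and then $\varepsilon\to0$ gives $\limsup Kf_{\min}/L\le aE_m-m/2$.

Conversely, $\eta=o(L)$, so typical states satisfy $f\le f_{\min}+o(L)\le o(L)$. By (4), the numbers $\ln Q_{ii}/L$ then lie between $-K-o(1)$ and $1+o(1)$. Pass to a subsequence on which they converge to limits $y_i$ and all inner products in (2) converge. Let $m$ count the positive $y_i$. These units saturate, so $\lim K\epsilon_g\ge E_m$, and (4) gives

$$\liminf\frac{Kf}L\ge a\lim K\epsilon_g-\frac m2+\frac12\sum_{y_i>0}(1-y_i)+\frac12\sum_{y_i\le0}|y_i| .$$

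Comparison with the upper bound proves all the claims.

(b) By (a) and compactness, for large $\tilde\alpha$ every typical state in the window lies in one of the two sets in the statement. At $L=(1-\delta)L_c$ the only minimizer is $m=0$, so all typical states lie in the first set. At $L=(1+\delta)L_c$ every minimizer has $m\ge1$, so they all lie in the second.

Consider the weight of the second set divided by that of the first. Its logarithmic derivative in $\tilde\lambda$ is at most $-N(e^{L_c/3}-e^{L_c/4})\le-N$. By Lemma 1 the ratio crosses $1$ inside the window. The crossing point is the required $\tilde\lambda_c$. ∎

To study $\mu_K$ we separate the linear part of the error. Write

$$\phi(z)=\arcsin z-z=\sum_{p=3,5,\dots}c_pz^p,\qquad c_p=\frac1{2^{p-1}p}\binom{p-1}{(p-1)/2}\asymp p^{-3/2}.$$

The vectors $[v]=\bigoplus_p\sqrt{c_p}\,v^{\otimes p}$ satisfy $([v],[w])=\phi(v\cdot w)$ and $[-v]=-[v]$. With $t=\sum_k[b_k]$, equation (2) becomes

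$$\pi K\epsilon_g=\Big|\sum_iv_i-\sum_kb_k\Big|^2+\Big\|\sum_i[v_i]-t\Big\|^2.\tag{5}$$

The nonlinear part of the teacher has $\|t\|^2=K\phi(1/2)=\pi K\epsilon_0$, where

$$\epsilon_0=\frac16-\frac1{2\pi}\approx0.0075$$

is the error of the best linear predictor.

We can now test site symmetry, under which $Q$ and $R$ each have one diagonal and one off-diagonal value. Such a state has $v_i\cdot v_j\ge-1/(K-1)$, so (5) implies

$$\pi\epsilon_g\ge\phi(q_1)+\phi(\tfrac12)-(K-1)\phi\big(\tfrac1{K-1}\big)-2\sum_k\phi(v_1\cdot b_k).\tag{6}$$

The last sum is at most $\phi(1/\sqrt2)$, because $\phi(z)/z^2$ increases and $\sum_k(v_1\cdot b_k)^2\le1/2$. A saturated site-symmetric state therefore has $\epsilon_g>0.124$ for $K\ge3$, and $\epsilon_g>0.139$ for large $K$. Within site-symmetric states the proof of Theorem 1(a) allows only $m=0$ or $m=K$. It places the transition at $a<4.1$ for $K\ge3$, and at $a<3.6$ for large $K$.

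Now take instead two saturated units $v_2=-v_1$. Take $v_3$ parallel to $b_1+b_2+b_3$ with $q_3=3/4$, and $v_k=b_k$ for $k>3$. This gives

$$E_2\le\frac1\pi\Big(\arcsin\frac34-6\arcsin\frac1{\sqrt8}+\frac\pi2\Big)<0.08,$$

so the true transition lies at $a=1/(2\mu_K)>12.5$. Hence *for every $K\ge3$, every $\beta$ and $4.1\le a\le12.5$, no site-symmetric state is typical once the decay is weak enough.*

The example suggests that saturated units do best to cancel each other, at the cost of leaving teacher units unlearned. The next result shows that no other arrangement beats this cost.

**Theorem 2.** *For every $K$, every student and every set $I$ of its hidden units,*

$$K\epsilon_g\ge|I|\,\epsilon_0-\sum_{i\in I}\sqrt{1-q_i}.\tag{7}$$

*In particular $E_m\ge m\epsilon_0$ and $\mu_K\ge\epsilon_0$.*

With arbitrary real readouts, sign units can approximate the teacher as well as desired. The proof must therefore use that the readouts are integers. We do so through the inequality $X^2\ge|X|$ for integer $X$, the idea behind hypermetric inequalities [15]. To apply it to each teacher direction separately, we resample one input coordinate at a time, as in [16].

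**Lemma 2.** *Let $u_1,\dots,u_M$ be unit vectors and $e_1,\dots,e_K$ orthonormal vectors in a Euclidean space. Then $s=\sum_i[u_i]$ satisfies*

$$\Big|\Big(s,\sum_k[e_k/\sqrt2]\Big)\Big|\le\gamma\|s\|^2,\qquad\gamma=\frac{\cosh(\pi/4)-1}2<\frac16 .$$

The right side is quadratic in $s$, and the constant depends on neither $M$ nor $K$.

*Proof.* Complete the $e_k$ to an orthonormal basis and write $u^k=u\cdot e_k$. Fix $k$. Let $\xi$ be standard Gaussian, and obtain $\xi'$ by redrawing its $k$th coordinate. Put

$$D(u)=\tfrac12\big[\operatorname{sgn}(u\cdot\xi)-\operatorname{sgn}(u\cdot\xi')\big]\in\{0,\pm1\},\qquad\chi=\operatorname{sgn}(\xi^k-\xi'^k).$$

Two centred Gaussians with correlation $\rho$ have sign correlation $\frac2\pi\arcsin\rho$. For unit vectors $u,v$ this gives

$$\langle D(u)D(v)\rangle=\frac1\pi A_k(u,v),\qquad\langle\chi D(u)\rangle=\frac2\pi\theta_k(u),$$

where

$$A_k(u,v)=\arcsin(u\cdot v)-\arcsin(u\cdot v-u^kv^k),\qquad\theta_k(u)=\arcsin(u^k/\sqrt2).$$

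Take $n$ independent copies $(D_l,\chi_l)$. The variable $X=\sum_i\prod_{l=1}^nD_l(u_i)$ is an integer, so $|\langle X\prod_l\chi_l\rangle|\le\langle|X|\rangle\le\langle X^2\rangle$. That is,

$$\Big|\sum_i\theta_k(u_i)^n\Big|\le2^{-n}\sum_{i,j}A_k(u_i,u_j)^n.\tag{8}$$

We sum the right side over $k$ by comparing power series, writing $\ll$ for inequality of all coefficients. Let $A=\arcsin(x+y)-\arcsin y$. Then

$$\sin A=(x+y)\sqrt{1-y^2}-y\sqrt{1-(x+y)^2},\qquad\sqrt{1-z^2}=1-\sum_{p=3,5,\dots}\frac{p\,c_p}{p-2}z^{p-1}.$$

The part of $A-\sin A$ of odd degree $p\ge3$ is therefore

$$c_p\Big[(x+y)^p-y^p+\frac p{p-2}\big((x+y)y^{p-1}-y(x+y)^{p-1}\big)\Big],$$

and there are no other terms. Collecting powers of $x$ gives

$$A-\sin A=\sum_{p=3,5,\dots}c_p\sum_{j=3}^p\frac{j-2}{p-2}\binom pjx^jy^{p-j}.\tag{9}$$

These coefficients do not exceed those of $A$. Thus $\sin A$ has nonnegative coefficients and no constant term.

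Next we use the classical expansion [17]

$$\sinh(\omega\arcsin z)=\omega\sum_{p\text{ odd}}c_pz^p\prod_{l\text{ odd},\,l<p}\Big(1+\frac{\omega^2}{l^2}\Big),$$

with $c_1=1$. It follows from the equation $(1-z^2)h''-zh'=\omega^2h$ for the left side. The product over all odd $l$ equals $\cosh(\pi\omega/2)$. Comparing powers of $\omega$ gives $(\arcsin z)^n\ll n(\pi/2)^{n-1}\phi(z)$ for odd $n\ge3$. Substituting $z=\sin A$, we obtain

$$A^n\ll n(\pi/2)^{n-1}(A-\sin A).\tag{10}$$

Now set $z_l=u^lv^l$, so that $A_k$ is $A$ at $x=z_k$ and $y=\sum_{l\ne k}z_l$. All series converge absolutely, since $\sum_l|z_l|\le1$. Consider a monomial $\prod_lz_l^{j_l}$ of degree $p$. By (9), its coefficient in $\sum_k(A_k-\sin A_k)$ is its coefficient in $\phi(\sum_lz_l)$ multiplied by

$$\sum_k\frac{\max(j_k-2,0)}{p-2}\le1 .$$

Summing any such monomial over all pairs $(u_i,u_j)$ gives a square. Hence (10) implies

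$$\sum_k\sum_{i,j}A_k(u_i,u_j)^n\le n(\pi/2)^{n-1}\|s\|^2 .$$

Finally, $\phi(u^k/\sqrt2)=\theta_k-\sin\theta_k$. Expanding the sine and using (8),

$$\Big|\sum_{i,k}\phi(u_i^k/\sqrt2)\Big|\le\sum_{n=3,5,\dots}\frac{2^{-n}\,n(\pi/2)^{n-1}}{n!}\,\|s\|^2=\gamma\|s\|^2 .\qquad∎$$

*Proof of Theorem 2.* For $i\in I$ put $u_i=v_i+\sqrt{1-q_i}\,w_i$, with new orthonormal directions $w_i$. These are unit vectors, and only the self-overlaps have changed. The device is analogous to Onsager's smearing of charges [18]. Let $s=\sum_{i\in I}[u_i]$ and $Y=s+\sum_{i\notin I}[v_i]-t$. Since $\phi(1)-\phi(q)\le\arccos q\le\pi\sqrt{1-q}$, equation (5) gives

$$\|Y\|^2\le\pi K\epsilon_g+\pi\sum_{i\in I}\sqrt{1-q_i}.\tag{11}$$

We next remove the units outside $I$. Let $\Pi$ project onto their span, and define two isometries into the tripled space,

$$\iota_1v=(\Pi v,\,v-\Pi v,\,0),\qquad\iota_2v=(\Pi v,\,0,\,v-\Pi v).$$

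For $W=\sum\pm[v]$ put $\widetilde W=\sum\pm([\iota_1v]-[\iota_2v])$. Because $\iota_1v\cdot\iota_2w=\Pi v\cdot\Pi w$,

$$\|\widetilde W\|^2=2\|W\|^2-2\Big\|\sum\pm[\Pi v]\Big\|^2\le2\|W\|^2.\tag{12}$$

The units outside $I$ cancel, so $\widetilde Y=\tilde s-\tilde t$. Here $\tilde s$ is a sum of $2|I|$ saturated units, and $\tilde t$ is a difference of two teachers, each with orthogonal vectors. Applying Lemma 2 to both gives $|(\tilde s,\tilde t)|\le2\gamma\|\tilde s\|^2$. As $4\gamma<1$,

$$2\|Y\|^2\ge\|\tilde s-\tilde t\|^2\ge\|\tilde t\|^2 .$$

The matrix $M_{kl}=2b_k\cdot\Pi b_l$ has eigenvalues in $[0,1]$ and rank at most $K-|I|$. Thus $\sum_{k,l}M_{kl}^2\le K-|I|$. Using the equality in (12) and $\phi(M_{kl}/2)\le\phi(1/2)M_{kl}^2$, we find

$$\tfrac12\|\tilde t\|^2=K\phi(\tfrac12)-\sum_{k,l}\phi(M_{kl}/2)\ge|I|\,\phi(\tfrac12)=\pi|I|\epsilon_0 .$$

Together with (11), this proves (7). ∎

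For large networks the bound is attained by a *paired state*. Choose unit vectors $n_i$ orthogonal to the teacher, grouped in mutually orthogonal pairs with overlap $-r$ inside each pair. For odd $K$ one vector remains single. Give all units the same length $Q_{ii}=Q_0$, put $q=Q_0/(1+Q_0)$, and set

$$v_i=\frac1K\sum_kb_k+\sqrt{q-\frac1{2K}}\;n_i .$$

The small common component reproduces the linear part of the teacher. All overlaps $v_i\cdot b_k$, and all $v_i\cdot v_j$ between different pairs, equal $1/(2K)$. Inserting these values in (2) and (3) gives

$$\epsilon_g\le\epsilon_0+\frac1\pi\Big[\arcsin q-\arcsin\Big(qr-\frac1K\Big)\Big]+\frac1K,\tag{13}$$

$$f\le\tilde\alpha\epsilon_g+\tilde\lambda Q_0-\frac12\ln\Big(Q_0-\frac{1+Q_0}{2K}\Big)-\frac14\ln(1-r^2).\tag{14}$$

The last term of (13) accounts for the single unit. With $q=r=1$, equation (13) and Theorem 2 yield

$$\epsilon_0\le\mu_K\le\epsilon_0+CK^{-1/2}.$$

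The transition point $1/(2\mu_K)$ of Theorem 1 therefore converges to

$$a^*=\frac1{2\epsilon_0}=\frac{3\pi}{\pi-3}\approx66.56 .$$

Our last result is uniform in $K$ and identifies the phases on both sides.

**Theorem 3.** *Let $K\ge2$, let $a$ range over a compact subinterval of $(0,\infty)$, and let $L$ be large. Put*

$$\Delta=\frac1{\sqrt K}+\frac{\ln L}L+\sqrt{\frac{\beta K}L},$$

*and let $\nu$ be the fraction of units with $Q_{ii}>L^2$. With $C$ depending only on the interval,*

$$\big|f_{\min}/L-\epsilon_0\min(0,a-a^*)\big|\le C\Delta,$$

*and every typical state has the following properties.*

*(a) $|\epsilon_g-\nu\epsilon_0|\le C\Delta$.*

*(b) If $a>a^*$, then $\nu\le C\Delta/(a-a^*)$. If $a<a^*$, then $1-\nu\le C\Delta/(a^*-a)$.*

*(c) Let $a<a^*$ and $0<\vartheta\le1$. The fraction of vectors $J_i$ that have no $-J_j$ within an angle $\vartheta$ is at most $C\Delta\sqrt{\ln K}/[(a^*-a)\vartheta]$.*

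*Proof.* We use two trial states. The first has $Q_{ij}=\delta_{ij}$ and $R_{ij}=\sqrt{1-1/\tilde\alpha}\,\delta_{ij}$. It gives $\epsilon_g\le C/\tilde\alpha$ and $f\le\frac12\ln\tilde\alpha+C$. The second is the paired state with $Q_0=1/\tilde\lambda$ and $r=1-\tilde\alpha^{-2}$. Since $\arcsin$ is Hölder continuous with exponent $1/2$, equations (13) and (14) give

$$f/L\le\epsilon_0(a-a^*)+C\big(K^{-1/2}+L^{-1}\ln L\big).\tag{15}$$

Every typical state therefore satisfies $f/L\le\epsilon_0\min(0,a-a^*)+C\Delta$.

For the lower bound, apply Theorem 2 to the units with $Q_{ii}>L^2$. This gives $\epsilon_g-\nu\epsilon_0\ge-1/L$. In (4) each of these units contributes at least $-L/2$, and each other unit at least $-\ln L$. Hence

$$f/L\ge a(\epsilon_g-\nu\epsilon_0)+\nu\epsilon_0(a-a^*)-L^{-1}\ln L .$$

This proves the estimate of $f_{\min}$. In a typical state it also shows that the two nonnegative quantities

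$$a\,(\epsilon_g-\nu\epsilon_0+1/L),\qquad\epsilon_0\big[\nu(a-a^*)-\min(0,a-a^*)\big]$$

have sum at most $C\Delta$. This proves (a) and (b).

For (c), let $I$ contain all units in (11), so that $Y=s-t$. Lemma 2 gives $\|Y\|^2\ge\|t\|^2+\frac23\|s\|^2$. By (a) and (b),

$$\tfrac23\|s\|^2\le\pi K\big[\epsilon_g-\epsilon_0+(1-\nu)+1/L\big]\le\frac{CK\Delta}{a^*-a}.\tag{16}$$

Let $U$ be the set of units without a partner. Then $u_i\cdot u_j\ge-\cos\vartheta$ whenever $i\in U$ and $j\ne i$. In $\sum_{i,j}(u_i\cdot u_j)^p$, the terms with both indices outside $U$ have a nonnegative sum. For odd $p\ge2\ln(4K)/\vartheta^2$ it follows that

$$\sum_{i,j}(u_i\cdot u_j)^p\ge|U|\,(1-2K\cos^p\vartheta)\ge|U|/2 .$$

For the remaining $p$ the left side is nonnegative. Summing with the weights $c_p\asymp p^{-3/2}$ gives $\|s\|^2\ge|U|\vartheta/(C\sqrt{\ln K})$. Comparison with (16) proves (c). ∎

Below $a^*$ almost all vectors are thus long, yet the network has the error $\epsilon_0$ of a linear predictor. Above $a^*$ the error vanishes to leading order. If $L\ge(1+\beta)K^2$, then $\Delta=O(K^{-1/2})$. In the long phase all but a vanishing fraction of the units then have a partner that is antiparallel within an angle $K^{-1/4}$. For $\beta=0$, parts (a) and (b) need no relation between $K$ and $L$. One may then send $K\to\infty$ first, as in [5], and finds

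$$\tilde\alpha_c=\frac{3\pi}{\pi-3}\,\big[L+O(\ln L)\big].$$

One half of the conclusion holds without any restriction on $\beta K$. Restrict $Z$ to a small neighbourhood of the paired overlaps and apply Jensen's inequality. The mean of $\epsilon_t$ over this neighbourhood is an average of $P$ independent bounded terms, so it converges to the mean of $\epsilon_g$. Thus (15) also bounds the quenched free energy from above. In the same normalization, $\epsilon_t\ge0$ and Hadamard's inequality bound the unnormalized weight of the states with a given $\nu$ by $\exp[NK(\nu L/2+\ln L)+o(N)]$. With probability tending to one, therefore,

$$\nu\ge1-a/a^*-C\big(K^{-1/2}+L^{-1}\ln L\big).$$

A finite fraction of long vectors persists for every $a<a^*$, even if $K\to\infty$ is taken first at fixed temperature, as in [9].

Pairing already matters at the parameters of [5]. For $K=\infty$ and $\tilde\lambda=10^{-4}$, an unspecialized site-symmetric state is reported there as globally stable for $22\lesssim\tilde\alpha\lesssim88$. In any such state the last two terms of (6) vanish as $K\to\infty$. For $\tilde\alpha\ge22$, equation (4) then gives

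$$f-\tilde\alpha\epsilon_0\ge7\phi(q_1)+10^{-4}Q_{11}-\tfrac12\ln Q_{11}>-1.16 .$$

To check the last step, split the range at $Q_{11}=10$ and $100$, and use $\phi(10/11)>0.23$ and $\phi(100/101)>0.43$. On the other hand, (13) and (14) with $Q_0=4000$ and $r=0.9997$ give $f-\tilde\alpha\epsilon_0<-1.58$ for all $\tilde\alpha\le88$. The paired state has the lower free energy on the whole interval.

In summary, the transition induced by weak weight decay exists at every positive temperature and for every number of hidden units. It occurs at $\tilde\alpha_c\simeq\ln(1/\tilde\lambda)/(2\mu_K)$. The coefficient is $3$ for a single unit and tends to $3\pi/(\pi-3)$ in large networks, where site symmetry would give less than $3.6$. The difference arises because long vectors can keep their entropy while cancelling each other's nonlinear output.

These results concern equilibrium and are asymptotic in the decay. They do not address the lifetime of symmetric states under a training algorithm. We have not located the onset of pairing at $\tilde\alpha=O(1)$, nor shown that each unit has only one partner. The upper bound on $\tilde\alpha_c$ also remains open when $\beta K$ is large compared with $\ln(1/\tilde\lambda)$.
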